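\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dir}{Dirichlet's Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\hD}{\widehat D}
\newcommand{\hE}{\widehat E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Dirichlet non-improvable affine forms]{Hausdorff measure of Dirichlet non-improvable affine forms: all weights, all dimension functions, and exact order}
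\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $(A,b)$ is $\psi$-Dirichlet if the affine form $q\mapsto Aq+b$ comes $\psi(T)$-close to an integer vector at some $q$ of height less than $T$, for every large $T$. Kim and Kim (2022) found the $s$-dimensional Hausdorff measure of the pairs that are not $\psi$-Dirichlet. He (2025) allowed weights, under restrictions on $\psi$ and on the dimension function. We prove a zero-full law for every dimension function, all weights and every rate of decay, and in fact for arbitrary families of boxes, both for pairs and for each fixed $b\notin\Z^m$. We then show that the weighted law holds for the pairs that are $\psi$-Dirichlet but not $c\psi$-Dirichlet for any $c<1$. This is proved for every dimension function when the non-improvable set is Lebesgue null, and for every exponent $s$ below the ambient dimension when $T\psi(T)\to\infty$.
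\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$. Write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_\Z$ for the distance to the nearest integer vector. The theory of uniform approximation grew out of the following statement.

\begin{dir}
If $A$ is a real $m\times n$ matrix and $T>1$, then some nonzero $q\in\Z^n$ satisfies $\|Aq\|_\Z^m\le 1/T$ and $\|q\|^n<T$.
\end{dir}

No rate of approximation is valid for all affine forms $q\mapsto Aq+b$, so one fixes a rate and measures the set of exceptions. We introduce weights from the start. Let $\al_1\ge\dots\ge\al_m>0$ and $\be_1\ge\dots\ge\be_n>0$ satisfy $\sum\al_i=\sum\be_j=1$, and put
\[
\|v\|_\al=\max_i|v_i|^{1/\al_i},\qquad \|q\|_\be=\max_j|q_j|^{1/\be_j}.
\]
An \emph{approximating function} is a non-increasing function $\psi:[1,\infty)\to(0,1]$ tending to $0$. The pair $(A,b)$ is \emph{$\psi$-Dirichlet} if
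\[
\|Aq+b-p\|_\al<\psi(T),\qquad \|q\|_\be<T
\]
has a solution $(p,q)\in\Z^m\times\Z^n$ for all large $T$. We view $A$ and $b$ as points of the tori $\T^{mn}$ and $\T^m$. Let $\hD(\psi)$ be the set of $\psi$-Dirichlet pairs, and $\hD^b(\psi)\subset\T^{mn}$ its fibre over $b$.

Kleinbock and Wadleigh \cite{KW} proved, for equal weights, that $\hD(\psi)^c$ is Lebesgue null or conull according as
\begin{equation}\label{KW}
\sum_{q\ge1}\frac1{q^2\psi(q)}
\end{equation}
converges or diverges. Kim and Kim refined this as follows.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{KK}}]\label{KK}
Let the weights be equal, let $\psi$ decrease to $0$, and let $b\notin\Z^m$ and $0\le s\le mn$. Then $\cH^s(\hD^b(\psi)^c)$ is $0$ or $\cH^s(\T^{mn})$ according as
\[
\sum_{q\ge1}\frac1{q^2\psi(q)}\Big(\frac{q^{1/n}}{\psi(q)^{1/m}}\Big)^{mn-s}
\]
converges or diverges. The same series decides $\cH^{s+m}(\hD(\psi)^c)$.
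\end{thm}

Bakhtawar and Simmons \cite{BS} extended Theorem \ref{KK} to dimension functions $f$ that behave like a power. Neckrasov \cite{Nec} extended the Lebesgue law of \cite{KW} to general weight functions. The closest result to ours is due to He \cite{He1}, who took up the weighted problem posed in \cite[\S5.3]{KK}. He obtained a zero-full law for $\cH^f(\hD^b(\psi)^c)$ under two assumptions:
\begin{itemize}
\item $\psi$ is continuous and $\psi(T)\ge\lambda\psi(2T)$ for some $\lambda>1$;
\item $f(r)/r^{mn}\to\infty$ as $r\to0$, and for some integer $k$ with $mn-n<k<mn$ the function $f(r)/r^k$ is non-decreasing while $f(r)/r^{k+1}$ is non-increasing.
\end{itemize}
We remove both assumptions. We also dispense with any relation between the sides of the boxes in which solutions are sought.

A \emph{dimension function} is any non-decreasing $f:(0,1]\to(0,\infty)$. We call a set $E$ \emph{$\cH^f$-full} if $\cH^f(E\cap V)=\cH^f(V)$ for every open $V$. A \emph{family of boxes} is a set $\cT\subset(0,1]^m\times[1,\infty)^n$ of pairs $(\eps,Q)$ along which $\min_i\eps_i\to0$ forces $\max_i\eps_i\to0$. The pair $(A,b)$ is \emph{$\cT$-Dirichlet} if
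\begin{equation}\label{system}
|(Aq+b-p)_i|<\eps_i\quad(1\le i\le m),\qquad |q_j|<Q_j\quad(1\le j\le n)
\end{equation}
has an integer solution for all $(\eps,Q)\in\cT$ with $\|\eps\|$ small enough. This defines sets $\hD(\cT)$ and $\hD^b(\cT)$. The choice $\eps_i=\psi(T)^{\al_i}$, $Q_j=T^{\be_j}$ gives back $\hD(\psi)$ and $\hD^b(\psi)$.

For $x\in\R^m$, let $U(x)$ be the union of the boxes $\prod_j(-1/Q_j,1/Q_j)$ over all $(\eps,Q)\in\cT$ with $\eps_i|x_i|\le1$ for every $i$. With $\cH^f_1$ denoting Hausdorff content, put
\[
\gamma_f(X,U)=X^n\,\cH^f_1\big(X^{-1}U\times[0,1]^{mn-n}\big),\qquad
S_f(\cT)=\sum_{x\in\Z^m\setminus\{0\}}\gamma_f\big(\|x\|,U(x)\big).
\]
Finally, let $f_m(r)=\inf_{r\le\rho\le1}\rho^{-m}f(\rho)$, which is again a dimension function. Our first two theorems treat the doubly and the singly metric case.

\begin{thm}\label{doubly}
Let $\cT$ be a family of boxes and $f$ a dimension function. Then $\hD(\cT)^c$ is $\cH^f$-null if $S_{f_m}(\cT)<\infty$, and $\cH^f$-full if $S_{f_m}(\cT)=\infty$.
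\end{thm}

\begin{thm}\label{singly}
Let $\cT$ be a family of boxes and $f$ a dimension function.
\begin{enumerate}
\item If $S_f(\cT)<\infty$, then $\bigcup_{b\in\R^m}\hD^b(\cT)^c$ is $\cH^f$-null.
\item If $S_f(\cT)=\infty$, then $\hD^b(\cT)^c$ is $\cH^f$-full for every $b\notin\Z^m$. Any countable intersection of such sets, with varying $\cT$ and $b$, is also $\cH^f$-full.
\end{enumerate}
\end{thm}

In the weighted case the series becomes explicit. Let
\[
T_k=\inf\{T\ge1:\psi(T)\le2^{-k}\},
\]
and let $\Upsilon$ be the continuous function on $[0,\infty)$ that has $\Upsilon(0)=0$, has slope $\be_j$ on $[j-1,j]$, and equals $1$ on $[n,\infty)$.

\begin{cor}\label{weighted}
Let $\psi$ be an approximating function, $f$ a dimension function, and $b\notin\Z^m$. Then $\hD^b(\psi)^c$ is $\cH^f$-null or $\cH^f$-full according as
\[
\Sigma_f(\psi)=\sum_{k\ge1}2^k\inf_{0<r\le1}\frac{f(r)}{r^{mn}}\prod_{j=1}^n\max\big\{2^{\al_1k}r,\,T_k^{-\be_j}\big\}
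\]
converges or diverges. The same holds for $\hD(\psi)^c$ with $\Sigma_{f_m}(\psi)$. For $f(r)=r^{mn-\sigma}$ with $0\le\sigma\le mn$, the series $\Sigma_f(\psi)$ converges if and only if
\begin{equation}\label{power}
\sum_{q\ge1}\frac1{q^2\psi(q)}\cdot\frac{q^{\Upsilon(\sigma)}}{\psi(q)^{\al_1\sigma}}<\infty .
\end{equation}
\end{cor}

Equal weights give Theorem \ref{KK}. For $\psi(T)=T^{-a}$ with $0<a\le1$, the dimension of $\hD^b(\psi)^c$ is $mn-\sigma$, where $\Upsilon(\sigma)+a\al_1\sigma=1-a$.

A matrix in $\hD^b(\psi)^c$ may miss the rate $\psi$ by a wide margin. It is natural to ask how many matrices have $\psi$ as their \emph{exact} rate, constant included. Put
\[
\hE(\psi)=\hD(\psi)\setminus\bigcup_{0<c<1}\hD(c\psi),
\]
with fibres $\hE^b(\psi)$. The corresponding question in asymptotic approximation goes back to Jarn\'ik; see Bugeaud \cite{Bu}, Bandi and de Saxc\'e \cite{BdS}, and He, Li and Wang \cite{HLW}. For homogeneous uniform approximation see Schleischitz \cite{Sch}. We know of no earlier measure law for $\hE^b(\psi)$, even when $m=n=1$.

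\begin{thm}\label{exact}
Let $\psi$ be an approximating function and $b\notin\Z^m$. Assume one of the following:
\begin{enumerate}
\item the series \eqref{KW} converges, and $f$ is any dimension function;
\item $T\psi(T)\to\infty$, and $f(r)=r^s$ with $0\le s<mn$.
\end{enumerate}
Then $\hE^b(\psi)$ is $\cH^f$-null if $\Sigma_f(\psi)<\infty$, and $\cH^f$-full if $\Sigma_f(\psi)=\infty$. The same holds for $\hE(\psi)$, with $\Sigma_{f_m}(\psi)$ in place of $\Sigma_f(\psi)$ and $s<mn+m$ in (2).
\end{thm}

Section \ref{sharp} shows that the assumptions on $\psi$ cannot be omitted from either case.

The paper is organized as follows. Section 2 contains a transference lemma and our main tool, a divergence Borel--Cantelli lemma for arbitrary Hausdorff measures. Sections 3 and 4 prove the convergent and divergent parts of Theorems \ref{doubly} and \ref{singly}. As in \cite{KK,He1}, transference turns the problem into one about good approximations to $A^\top$. Section 5 proves Theorem \ref{exact}, using the fact that transference loses only a factor $1+o(1)$ when a single dual vector is short. Section 6 contains remarks and questions.

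\section{Preliminaries}

Put $d=m+n$ and $D=mn$, and write $|E|$ for Lebesgue measure. Boxes and cubes are parallel to the axes, and a box is \emph{centred} if its centre is $0$. Implied constants may depend on $m,n$, the weights, $f$ and $b$.

\subsection{Hausdorff measure and auxiliary lemmas}
For $0<\delta\le1$, let $\cH^f_\delta(E)$ be the infimum of $\sum f(r_i)$ over countable covers of $E$ by cubes of sides $0<r_i\le\delta$. Let $\cH^f=\lim_{\delta\to0}\cH_\delta^f$. If $\cH^f_1(E)=0$, then $\cH^f(E)=0$. A $K$-Lipschitz map multiplies $\cH_1^f$ by $O_K(1)$ at most.

Put
\[
\omega(r)=\inf_{0<\rho\le r}\rho^{-D}f(\rho),\qquad f^*(r)=r^D\omega(r)=\inf_{0<\lambda\le1}\lambda^{-D}f(\lambda r).
\]
Subdividing cubes gives $\cH^{f^*}_\delta\le\cH^f_\delta\le2^D\cH^{f^*}_\delta$ in dimension $D$. If $\omega\equiv0$, then $\cH^f$ and the series $S_f,\Sigma_f$ vanish. Otherwise $f^*$ is a dimension function, and in singly metric statements we may replace $f$ by $f^*$. We then call $f$ \emph{normalized}: $f(r)=r^D\omega(r)$ with $\omega$ positive and non-increasing.

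If $\omega$ is bounded, Lebesgue null sets are $\cH^f$-null. If $\omega$ is unbounded, sets of positive Lebesgue measure have infinite $\cH^f$-measure. The same reasoning applies in any dimension, so a conull set is always $\cH^f$-full.

\begin{lem}\label{gamma}
Let $U\subset[-1,1]^n$, $1\le X\le X'$ and $K\ge1$.
\begin{enumerate}
\item $2^{-n}\gamma_f(X,U)\le\gamma_f(X',U)\le(X'/X)^n\gamma_f(X,U)$.
\item If $x\in\Z^m\setminus\{0\}$, then
\[
\cH^f_1\{A\in\T^D:A^\top x\in KU+\Z^n\}\ll_K\gamma_f(\|x\|,U).
\]
\item If $U=\prod_j(-\delta_j,\delta_j)$, then
\[
\gamma_f(X,U)\asymp\inf_{0<r\le1}r^{-D}f(r)\prod_j\max\{Xr,\delta_j\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Stretching $n$ coordinates by $X'/X$ turns a cube into a box covered by $(2X'/X)^n$ cubes of the original size. The inverse map is $1$-Lipschitz.

(2) Choose $i$ with $|x_i|=\|x\|$ and solve for the $i$th row of $A$. This exhibits the set as a union of $\|x\|^n$ images of $\|x\|^{-1}U\times[0,1]^{D-n}$ under $O_K(1)$-Lipschitz maps.

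(3) A box with sides $\ell_1,\dots,\ell_D$ has content $\asymp\inf_r f(r)\prod_i\max\{1,\ell_i/r\}$. Indeed, a cover by equal cubes gives the upper bound. The lower bound holds because a cube of side $r$ contains at most the proportion $\prod_i\min\{1,r/\ell_i\}$ of the box.
\end{proof}

We use Frostman's lemma \cite[Lemma 3.1.1]{BP} in the following form. If $f$ is normalized, every compact $E\subset[-1,1]^D$ carries a measure of total mass $\gg\cH^f_1(E)$ that gives mass at most $f(r)$ to each cube of side $r\le1$. (If $f(0+)>0$, a point mass will do.)

\subsection{Grids and a transference lemma}
A \emph{grid} is a translate $\Gamma=\Lambda+\xi$ of a lattice $\Lambda\subset\R^m\times\R^n$. For $w=(x,z)$ in the dual lattice $\Lambda^*$, put $\theta(w)=\|w\cdot\xi\|_\Z$. Given positive $\eps_i$ and $Q_j$, let
\[
\Pi=\prod_i(-\eps_i,\eps_i)\times\prod_j(-Q_j,Q_j),\qquad L(w)=\sum_i\eps_i|x_i|+\sum_jQ_j|z_j|.
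\]
The system \eqref{system} is soluble exactly when $\Pi$ meets the grid
\[
\Gamma_{A,b}=\{(Aq+b-p,q):p\in\Z^m,\ q\in\Z^n\}.
\]
Its dual vectors are $w=(x,y-A^\top x)$ with $(x,y)\in\Z^m\times\Z^n$, and $\theta(w)=\|b\cdot x\|_\Z$.

Parts (1) and (2) of the next lemma are classical \cite[Chapter V]{Cas57}.

\begin{lem}\label{transfer}
There is $K_0\ge1$, and for each $\eta\in(0,1]$ there is $K(\eta)\ge1$, such that the following hold for all grids of dimension at most $d$.
\begin{enumerate}
\item If $L(w)\le\theta(w)$ for some nonzero $w\in\Lambda^*$, then $\Gamma$ misses $\Pi$.
\item If $L(w)>K_0$ for all nonzero $w\in\Lambda^*$, then $\Gamma$ meets $\Pi$.
\item Let $w\in\Lambda^*$ be primitive with $L(w)\ge(1+\eta)\theta(w)$. If $L(w')>K(\eta)$ for all $w'\in\Lambda^*\setminus\Z w$, then $\Gamma$ meets $(1-\eta/4)\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
After a diagonal change of variables, $\Pi$ is the open unit ball of $\|\cdot\|$ and $L$ is the $\ell^1$-norm. For (1), note that $|w\cdot v|\ge\theta(w)$ on $\Gamma$, while $|w\cdot v|<L(w)$ on $\Pi$.

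By Mahler's transference theorem \cite[Chapter XI]{Cas}, the covering radius of a lattice times the length of a shortest nonzero dual vector is bounded in terms of the rank. This gives (2).

For (3), take $K(\eta)\ge2K_0$. If $L(w)>2K_0$, apply (2) to $\frac12\Pi$. Suppose that $L(w)\le2K_0$. The dual of $\Lambda\cap w^\perp$ is the orthogonal projection of $\Lambda^*$ to $w^\perp$. Each of its nonzero vectors has the form $w'-\lambda w$ with $w'\in\Lambda^*\setminus\Z w$ and $|\lambda|\le\frac12$, so it has $\ell^1$-norm at least $K(\eta)-K_0$. Thus $\Lambda\cap w^\perp$ has covering radius less than $\eta/4$ in $w^\perp$ if $K(\eta)$ is large.

Since $w$ is primitive, one of the hyperplanes $w\cdot v=\pm\theta(w)$ meets $\Gamma$ in a coset of $\Lambda\cap w^\perp$. That hyperplane contains a point of norm $\theta(w)/L(w)\le1-\eta/2$, and (3) follows.
\end{proof}

\subsection{A Borel--Cantelli lemma for Hausdorff measures}
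Let $f$ be normalized, and let $\cD_k$ be the partition of $\T^D$ into dyadic cubes of side $2^{-k}$.

\begin{defi}
A sequence of bounded Borel functions $F_i\ge0$ on $\T^D$, with $a_i=\int F_i>0$, is an \emph{$f$-system} if $\sum a_i=\infty$ and, for some constant $C$ and all $k$,
\begin{itemize}
\item[(F1)] $\int_IF_i\le Cf(2^{-k})$ for all $i$ and all $I\in\cD_k$;
\item[(F2)] $\sum_{I\in\cD_k}\int_IF_i\int_IF_j\le C2^{-kD}a_ia_j$ whenever $i\ne j$;
\item[(F3)] $a_i^{-1}\int_IF_i\to|I|$ as $i\to\infty$, for every $I\in\cD_k$.
\end{itemize}
The system is \emph{carried} by a set $O$ if every $F_i$ vanishes off $O$.
\end{defi}

\begin{prop}\label{BC}
Let $O_1,O_2,\dots$ be open sets, each carrying an $f$-system.
\begin{enumerate}
\item If $\omega$ is bounded, then every $O_l$ is conull.
\item Let $\omega$ be unbounded. Let $Z_1\supset Z_2\supset\cdots$ be open sets with intersection $Z$, and suppose that each of the systems satisfies
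\begin{equation}\label{avoid}
\lim_{N\to\infty}\limsup_{i\to\infty}\frac1{a_i}\int_{Z_N\setminus Z}F_i=0 .
\end{equation}
Then $\cH^f(V\cap Z\cap\bigcap_lO_l)=\infty$ for every open $V$ with $|V\cap Z|>0$.
\end{enumerate}
In particular, taking $Z_N=\T^D$, the set $\bigcap_lO_l$ is always $\cH^f$-full.
\end{prop}

Part (1) is a form of a known principle, that quasi-independence and equidistribution give full measure; compare \cite{BHV}. Part (2) is modelled on mass transference \cite{BV,KR} and on the large intersection property \cite{Fal,He2}. Its input is a second moment bound, instead of a limsup set of full measure, and it allows the constraint $Z$.

\begin{proof}
Fix $O=O_l$ and its system. Put $s_J=\sum_{i\le J}a_i$ and $G_J=s_J^{-1}\sum_{i\le J}F_i$. Since $s_J\to\infty$, (F3) gives $\int_IG_J\to|I|$ for each dyadic cube $I$.

(1) Letting $k\to\infty$ in (F1) and (F2), we see that the $F_i$ are uniformly bounded almost everywhere and that $\int F_iF_j\le Ca_ia_j$ for $i\ne j$. So $G_J$ is bounded in $L^2$ and tends weakly to $1$. Hence $|O^c|=\lim\int_{O^c}G_J=0$.

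(2) \textbf{Step 1.} \emph{Given $\eta>0$ and $k_1$, there is $k_0\ge k_1$ such that for all large $J$ there is a Borel set $Y_J$ with}
\begin{equation}\label{prune}
\int_{Y_J}G_J\le\eta,\qquad\int_{I\setminus Y_J}G_J\le2\eta f(2^{-k})\quad(I\in\cD_k,\ k\ge k_0).
\end{equation}
Write $\omega_k=\omega(2^{-k})$, which increases to $\infty$. For each interval $[2^u,2^{u+1})$, $u\in\Z$, that contains some $\omega_k$ with $k\ge k_0$, select the largest such $k$. The sum of $1/\omega_k$ over the selected $k$ is at most $4/\omega_{k_0}$.

Let $\mu_i=s_J^{-1}F_i\,dA$ and $\mu=\sum_{i\le J}\mu_i$. For selected $k$, call $I\in\cD_k$ \emph{heavy} if $\mu(I)>\eta f(2^{-k})$, and let $Y_J$ be the union of all heavy cubes. If $s_J\ge2C/\eta$, then (F1) gives $\mu_i(I)\le\frac12\eta f(2^{-k})$. So a heavy cube satisfies
\[
\sum_{i\ne j}\mu_i(I)\mu_j(I)=\sum_i\mu_i(I)\big(\mu(I)-\mu_i(I)\big)\ge\tfrac12\eta f(2^{-k})\mu(I).
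\]
By (F2), the heavy cubes of $\cD_k$ have total $\mu$-measure at most $2C/(\eta\omega_k)$. Thus $\mu(Y_J)\le8C/(\eta\omega_{k_0})\le\eta$ if $k_0$ is large.

For any $k\ge k_0$ there is a selected $k'\ge k$ with $\omega_{k'}<2\omega_k$. Splitting $I\in\cD_k$ into cubes of $\cD_{k'}$ gives
\[
\mu(I\setminus Y_J)\le2^{(k'-k)D}\eta f(2^{-k'})\le2\eta f(2^{-k}).
\]

\textbf{Step 2.} Fix $k_1$. Call a bounded Borel function $h\ge0$ \emph{admissible} if $\int_Ih\le f(2^{-k})$ for all $k\ge k_1$ and $I\in\cD_k$. Let $\capa(E)$ be the supremum of $\int h$ over admissible $h$ vanishing off $E$. Then $\capa$ is finite, it is continuous along increasing unions of Borel sets, and $\capa(E)\ge\omega_{k_1}|E|$. We claim that
\begin{equation}\label{capeq}
\capa(Z\cap W\cap O)=\capa(Z\cap W)\quad\text{for every open }W.
\end{equation}

Let $h$ be admissible and vanish off $Z\cap W$. Take $\eta\in(0,1)$ with $2\eta\|h\|_\infty\le1$. By \eqref{avoid}, there is $N$ such that $\int_{Z_N\setminus Z}G_J<\eta$ for large $J$. For a large $k$, let $h_1$ be the mean of $h$ on each cube of $\cD_k$ contained in $Z_N\cap W$, and $0$ elsewhere. Then $h_1$ is admissible, since $\omega$ is non-increasing. Also $\int h_1\ge\int h-\eta$, since $Z_N\cap W$ is open. Put
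\[
h_2=(1-\eta)\,h_1G_J\one_{Z\setminus Y_J}.
\]
This function vanishes off $Z\cap W\cap O$. By \eqref{prune} it satisfies the admissibility bound on cubes of generation at least $k_0$. It satisfies the bound on the finitely many larger cubes when $J$ is large, because $\int_Ih_1G_J\to\int_Ih_1$. Finally,
\[
\int h_2\ge(1-\eta)\Big(\int h-\eta-2\eta\|h\|_\infty-o(1)\Big)\qquad(J\to\infty).
\]
Letting $\eta\to0$ proves \eqref{capeq}.

\textbf{Step 3.} Put $V_0=V$. By \eqref{capeq} and continuity, we can successively choose open sets $V_l$ with
\[
\overline{V_l}\subset V_{l-1}\cap O_l\cap Z_l,\qquad\capa(Z\cap V_l)>\tfrac12\omega_{k_1}|Z\cap V|.
\]
The compact set $E=\bigcap_l\overline{V_l}$ lies in $V\cap Z\cap\bigcap_lO_l$. Cover $E$ by cubes of sides $r_i\le2^{-k_1}$. Each of them lies in the interior of a union of at most $3^D$ dyadic cubes of side at most $r_i$. By compactness these interiors cover some $\overline{V_l}$, so $3^D\sum f(r_i)\ge\capa(Z\cap V_l)$. Therefore
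\[
\cH^f\Big(V\cap Z\cap\bigcap_lO_l\Big)\ge\tfrac123^{-D}\omega_{k_1}|Z\cap V|,
\]
and we let $k_1\to\infty$.
\end{proof}

\section{Proof of the convergent part}

\begin{proof}[Proof of Theorem \ref{singly}(1)]
Suppose that \eqref{system} is insoluble. Keep only the columns $j$ of $A$ with $Q_j>K_0$, setting the other $q_j$ equal to $0$, and apply Lemma \ref{transfer}(2). The resulting dual vector has $x\ne0$, because the columns kept have $Q_j>K_0$. With $K=2K_0$, we obtain
\[
\eps_i|x_i|\le K\quad(1\le i\le m),\qquad Q_j\|(A^\top x)_j\|_\Z<K\quad(1\le j\le n),
\]
the last inequality being trivial for the discarded columns.

Define $U_\delta(x)$ like $U(x)$, using only the boxes with $\|\eps\|\le\delta$. Let $\mathcal N=\bigcup_b\hD^b(\cT)^c$. By Lemma \ref{gamma}(2), for every $\delta\in(0,1)$,
\begin{equation}\label{cover}
\cH^f_1(\mathcal N)\ll\sum_{x\ne0}\gamma_f\big(\|x\|,U_\delta(x/K)\big).
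\end{equation}
Rounding the coordinates of $x/K$ towards $0$ can only enlarge $U(x/K)$, and it is a boundedly many-to-one operation. So Lemma \ref{gamma}(1) shows that $\sum_x\gamma_f(\|x\|,U(x/K))<\infty$.

Moreover, $U_\delta(x/K)\subset U(x_\delta)$, where $x_\delta=(\lfloor1/\delta\rfloor,0,\dots,0)$. For fixed $x$ and small $\delta$, the $x$-term of \eqref{cover} is therefore at most $2^n\gamma_f(\|x_\delta\|,U(x_\delta))$. This is a term of the convergent series $S_f(\cT)$, up to the factor $2^n$, so it tends to $0$ with $\delta$. Dominated convergence gives $\cH_1^f(\mathcal N)=0$.
\end{proof}

\begin{proof}[Proof of the convergent part of Theorem \ref{doubly}]
We have $\hD(\cT)^c\subset\mathcal N\times\T^m$ and $\cH_1^{f_m}(\mathcal N)=0$. Given a cube $I\subset\T^D$ of side $r$, choose $\rho\in[r,1]$ with $\rho^{-m}f(\rho)\le2f_m(r)$. Then $I\times\T^m$ is covered by $(2/\rho)^m$ cubes of side $\rho$, so $\cH^f_1(I\times\T^m)\le2^{m+1}f_m(r)$. Hence $\cH^f_1(\mathcal N\times\T^m)=0$.
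\end{proof}

\section{Proof of the divergent part}

Fix $b\notin\Z^m$ and put $\theta_0=\frac12\|b\|_\Z$. Call $x\in\N^m$ \emph{good} if
\[
\|b\cdot x\|_\Z\ge\theta_0\quad\text{and}\quad\varphi(x_1)\ge x_1/20,
\]
where $\varphi$ is Euler's function. In Sections 4.1 and 4.2, $f$ is normalized.

\subsection{Construction of $f$-systems}

\begin{lem}\label{good}
If $X_1,\dots,X_m$ are even positive integers, then at least a quarter of the integer points of $\prod_i(X_i,2X_i]$ are good.
\end{lem}

\begin{proof}
Choose $i$ with $\|b_i\|_\Z=2\theta_0$. As in \cite[Lemma 4.4]{KK}, one of $x$ and $x+e_i$ satisfies the first condition. So that condition holds for at least half of the points. Since $\sum_{u\le N}u/\varphi(u)\le N\zeta(2)\zeta(3)/\zeta(6)<2N$, the second condition fails for at most a fifth of them.
\end{proof}

The following overlap estimate is in the style of Gallagher \cite{Gal}. Coordinatewise coprimality is used for the same purpose in \cite{He1}.

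\begin{lem}\label{overlap}
Let $x,x'\in\Z^m\setminus\{0\}$, and let $B,B'\subset\R^n$ be centred boxes. Then
\[
\int_{\T^D}\sum_{y,y'}\one_B(y-A^\top x)\,\one_{B'}(y'-A^\top x')\,dA\le|B||B'|,
\]
where the sum is over $y,y'\in\Z^n$ such that $(x,y_j)$ and $(x',y_j')$ are linearly independent for every $j$.
\end{lem}

\begin{proof}
The integral factors over the columns of $A$, so we may take $n=1$. If $x$ and $x'$ are independent, then $(A^\top x,A^\top x')$ is uniformly distributed on $\T^2$, and equality holds.

Otherwise $x=lx_0$ and $x'=l'x_0$ with $x_0$ primitive, and $t=A^\top x_0$ is uniformly distributed on $\T$. Let $\varrho$ be the density of the image of Lebesgue measure on $B\times B'$ under $(u,u')\mapsto l'u-lu'$. It is even and non-increasing on $[0,\infty)$, and
\[
\int_\R\one_B(y-lt)\one_{B'}(y'-l't)\,dt=\varrho(l'y-ly').
\]
Put $g=\gcd(l,l')$. The solutions of $l'y-ly'=gk$ form $g$ orbits under translation by $(l,l')$, and independence means that $k\ne0$. The integral in the lemma thus equals $g\sum_{k\ne0}\varrho(gk)\le\int\varrho=|B||B'|$.
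\end{proof}

Let $X\ge1$. A bounded Borel function $\phi\ge0$ on $\R^n$ is an \emph{$X$-profile} if it vanishes off $[-1,1]^n$, has $0<\int\phi\le1$, and satisfies:
\begin{itemize}
\item[(P1)] $\int_J\phi\ll(Xr)^n\omega(r)$ for every cube $J$ of side $Xr\le1$;
\item[(P2)] $\phi\le\int\one_B\,d\pi(B)$ almost everywhere, for some positive measure $\pi$ on centred boxes with $\int|B|\,d\pi(B)\ll\int\phi$.
\end{itemize}
For a family of profiles, the implied constants are understood to be uniform.

\begin{lem}\label{build}
Let $\phi_x$ be a $\|x\|$-profile for each $x$ in a set of good vectors, and suppose that $\sum_x\int\phi_x=\infty$. Then the functions
\begin{equation}\label{Fx}
F_x(A)=\sum_{\substack{y\in\Z^n\\ \gcd(x,y_j)=1\ \forall j}}\phi_x(y-A^\top x)
\end{equation}
form an $f$-system, and $a_x=\int F_x\asymp\int\phi_x$.
\end{lem}

\begin{proof}
Write $x=gx_0$ with $x_0$ primitive. Then $F_x$ is a function of $A^\top x_0\in\T^n$, and $a_x=(\varphi(g)/g)^n\int\phi_x$. Since $g\mid x_1$, we have $\varphi(g)/g\ge1/20$.

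Let $I$ be a cube of side $r$, and put $X=\|x\|$. The image of Lebesgue measure on $I$ under $A\mapsto A^\top x$ has density at most $r^D(Xr)^{-n}$ and is supported in a cube of side $mXr$. If $Xr\le1$, only $O(1)$ vectors $y$ contribute, and (P1) gives $\int_IF_x\ll r^D\omega(r)=f(r)$. If $Xr>1$, then $\int_IF_x\ll r^D\int\phi_x\ll f(r)$. This proves (F1).

With $r=2^{-k}$, the sum in (F2) is at most
\[
\int_{\T^D}F_x(A)\int_{\|\Theta\|\le r}F_{x'}(A+\Theta)\,d\Theta\,dA .
\]
The inner integration convolves $\phi_{x'}$ with a function $\ll r^D\one_{B_0}/|B_0|$, where $B_0$ is a centred cube. For any centred box $B$,
\[
\one_B*\frac{\one_{B_0}}{|B_0|}\le2^n|B|\,\frac{\one_{B+B_0}}{|B+B_0|}.
\]
If $x\ne x'$, then $(x,y_j)$ and $(x',y'_j)$ are distinct primitive vectors with positive first coordinates, so they are independent. Now (P2) and Lemma \ref{overlap} give (F2).

The Fourier coefficients of $F_x/a_x$ vanish except at the frequencies $x_0k^\top$ with $k\in\Z^n$. There they are at most $\prod_j|c_g(k_j)|/\varphi(g)$ in absolute value, where $c_g$ is the Ramanujan sum. We have $|c_g(u)|\le\varphi(g)$, and $|c_g(u)|\le u^2$ for $u\ne0$. A fixed nonzero frequency can occur only for bounded $x_0$, and then $g\to\infty$ as $x\to\infty$. So every nonzero Fourier coefficient tends to $0$, which gives (F3).
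\end{proof}

\begin{lem}\label{profile}
Let $U\subset(-1,1)^n$ be a nonempty union of open centred boxes, and let $X,K\ge1$. There is an $X$-profile $\phi$ that vanishes off $K^{-1}U$ and has $\int\phi\gg\min\{1,\gamma_f(X,U)\}$. The constants may depend on $K$, but not on $X$ or $U$.
\end{lem}

\begin{proof}
Take a Frostman measure on $X^{-1}\overline U\times[0,1]^{D-n}$. Project it to $\R^n$, dilate it by $X/(2K)$, and multiply it by $X^n$. The result has mass $\gg\gamma_f(X,U)$, and it gives mass $\ll X^nr^{n-D}f(r)=(Xr)^n\omega(r)$ to cubes of side $Xr$. It is supported on $(2K)^{-1}\overline U$, a compact subset of the open set $K^{-1}U$.

Scale the mass down to $1$ if it is larger, and convolve with the normalized indicator of a very small cube. This gives a bounded density $\phi_0$ that satisfies (P1) and vanishes off $K^{-1}U$. Put
\[
\phi(z)=\int_{[1,2]^n}\phi_0(\lambda_1z_1,\dots,\lambda_nz_n)\,\lambda_1\cdots\lambda_n\,d\lambda .
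\]
Then $\int\phi=\int\phi_0$, and $\phi$ still satisfies (P1) and vanishes off $K^{-1}U$. Let $B(u)=\prod_j[-|u_j|,|u_j|]$. If no $z_j$ is zero, the substitution $u_j=\lambda_jz_j$ gives
\[
\phi(z)\le8^n\int\phi_0(u)\,\frac{\one_{B(u)}(z)}{|B(u)|}\,du,
\]
which is (P2).
\end{proof}

\subsection{The singly metric case}

\begin{proof}[Proof of Theorem \ref{singly}(2)]
Put $K=2d/\theta_0$. We first show that
\begin{equation}\label{gooddiv}
\sum_{x\text{ good}}\gamma_f\big(\|x\|,U(Kx)\big)=\infty .
\end{equation}
To $x'\in\Z^m$ assign the block $\prod_i(X_i,2X_i]$, where $X_i\ge2$ is the largest power of two with $2KX_i\le\max\{|x'_i|,4K\}$. These blocks are equal or disjoint, and each is assigned to $O(X_1\cdots X_m)$ vectors $x'$.

A box that contributes to $U(x')$ has $\min_i\eps_i\le1/\|x'\|$. For large $x'$ it therefore has $\|\eps\|\le1/(4K)$. Hence every $x$ in the block of $x'$ satisfies $U(x')\subset U(Kx)$, and also $\|x\|\asymp\|x'\|$. Lemmas \ref{gamma}(1) and \ref{good} now give \eqref{gooddiv}.

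For good $x$ with $U(Kx)\ne\emptyset$, apply Lemma \ref{profile} with $U=U(Kx)$ and $X=\|x\|$. By \eqref{gooddiv} and Lemma \ref{build}, we obtain an $f$-system $(F_x)$.

If $F_x(A)>0$, then there are $(\eps,Q)\in\cT$ and $y\in\Z^n$ such that $w=(x,y-A^\top x)$ satisfies $L(w)\le d/K\le\theta(w)/2$. By Lemma \ref{transfer}(1), $\Gamma_{A,b}$ misses $2\Pi$. Also $\min_i\eps_i\le1/\|x\|$, so $\|\eps\|\to0$ as $x\to\infty$. Thus a tail of the system is carried by the fibre $O_l^b$ of the open set
\[
O_l=\big\{(A,b):\Gamma_{A,b}\cap\overline\Pi=\emptyset\text{ for some }(\eps,Q)\in\cT\text{ with }\|\eps\|<1/l\big\}.
\]
Since $\bigcap_lO_l^b\subset\hD^b(\cT)^c$, Proposition \ref{BC} shows that $\hD^b(\cT)^c$ is $\cH^f$-full. For countably many pairs $(\cT,b)$, apply the proposition to all the corresponding open sets at once.
\end{proof}

\subsection{The doubly metric case}

\begin{lem}\label{slice}
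Let $E\subset\T^D\times\T^m$. Suppose that for each $b\ne0$ the fibre $E^b$ has infinite $\cH^{f_m}$-measure in every nonempty open set. Then $E$ has infinite $\cH^f$-measure in every nonempty open set.
\end{lem}

\begin{proof}
Let $V_1\times V_2$ be open and nonempty. For each $k$, take any cover of $E\cap(V_1\times V_2)$ by cubes $I_i\times I'_i$ of sides $r_i\le1/k$, and put $h_k=\sum_if_m(r_i)\one_{I_i'}$. Then $\int h_k\le\sum_if(r_i)$, and $h_k(b)\to\infty$ for every nonzero $b\in V_2$. By Fatou's lemma, the sums $\sum_if(r_i)$ tend to infinity with $k$.
\end{proof}

\begin{proof}[Proof of the divergent part of Theorem \ref{doubly}]
Apply the preceding subsection to $f_m$. If the associated function $\omega$ is unbounded, use Lemma \ref{slice}. If it is bounded, then $O_l^b$ is conull for all $b\ne0$. By Fubini's theorem $\bigcap_lO_l$ is then conull, and hence $\cH^f$-full.
\end{proof}

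\subsection{The weighted series}

\begin{proof}[Proof of Corollary \ref{weighted}]
Write $\Sigma_f(\psi)=\sum_k2^k\gamma_k$, and let $U_k=\prod_j(-T_k^{-\be_j},T_k^{-\be_j})$. By Lemma \ref{gamma}(3), $\gamma_k\asymp\gamma_f(2^{\al_1k},U_k)$.

There are $O(2^k)$ vectors $x$ with $2^k\le\|x\|_\al<2^{k+1}$, and they satisfy $U(x)\subset U_k$ and $\|x\|\ll2^{\al_1k}$. For large $k$ there are $\gg2^k$ vectors with $\|x\|_\al\le2^k$ and $2^{\al_1(k-1)}<x_1\le2^{\al_1k}$, and they satisfy $U(x)\supset U_k$. By Lemma \ref{gamma}(1), $S_f(\cT)$ and $\Sigma_f(\psi)$ converge or diverge together.

Let $f(r)=r^{D-\sigma}$. If $\sigma\ge n$, both $\Sigma_f(\psi)$ and the series in \eqref{power} diverge. If $\sigma<n$, the infimum defining $\gamma_k$ is attained at $2^{\al_1k}r=T_k^{-\be_j}$, where $j=\lfloor\sigma\rfloor+1$. This gives
\[
\Sigma_f(\psi)=\sum_k2^{ak}\,T_k^{\Upsilon(\sigma)-1},\qquad a=1+\al_1\sigma .
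\]
Now use
\[
T_k^{\Upsilon(\sigma)-1}\asymp\sum_{q:\,\psi(q)\le2^{-k}}q^{\Upsilon(\sigma)-2},\qquad\sum_{k\ge0:\,2^{-k}\ge\psi(q)}2^{ak}\asymp\psi(q)^{-a},
\]
and change the order of summation.
\end{proof}

\section{Proof of the exact order theorem}

We have $\hE(\psi)\subset\hD(\psi/2)^c$, and replacing $\psi$ by $\psi/2$ only shifts the index of $T_k$. So the convergent part of Theorem \ref{exact} follows from Corollary \ref{weighted}. In the divergent part $\omega$ is unbounded. In case (1) this is because a bounded $\omega$ gives $\Sigma_f(\psi)\ll\sum2^k/T_k$, which converges with \eqref{KW}. By Lemma \ref{slice}, it is therefore enough to prove that $\hE^b(\psi)$ has infinite measure in every nonempty open set.

\subsection{Prescribing the constant}
For a grid $\Gamma$, put
\[
\Delta_\Gamma(T)=\inf\{\|v\|_\al:(v,q)\in\Gamma,\ \|q\|_\be<T\},
\]
and write $\Delta_A$ for $\Delta_{\Gamma_{A,b}}$. Given a positive non-increasing function $\psi$ on $[1,\infty)$, put
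\[
P_x(T)=\sum_i\psi(T)^{\al_i}|x_i|,\qquad L_T(x,z)=P_x(T)+\sum_jT^{\be_j}|z_j|.
\]
Thus $L_T$ is the function $L$ for the box with $\eps_i=\psi(T)^{\al_i}$ and $Q_j=T^{\be_j}$. A grid meets this box exactly when $\Delta_\Gamma(T)<\psi(T)$.

\begin{lem}\label{tune}
Let $\theta_0\in(0,\frac12]$, and let $C_1\ge1$ satisfy $\sum_jC_1^{-\be_j}\le\theta_0/2$. Given $c\in(0,1)$ and $c_0>0$, there is $\eta\in(0,\frac12)$ with the following property. Suppose that $\theta\in[\theta_0,\frac12]$, $T_*\ge1$, and
\[
P_x(T_*)\le\theta_0/2,\qquad P_x(C_1T_*)\ge c_0 .
\]
Then there are $1\le T'\le\tau\le C_1T_*$ with $P_x(T')<1$ such that, for every $z$ in $B_\tau=\prod_j[\tau^{-\be_j},(1+\eta)\tau^{-\be_j}]$:
\begin{enumerate}
\item $L_T(x,z)\ge(1+\eta)\theta$ for all $T\ge1$;
\item $\Delta_\Gamma(T')>c\psi(T')$ for each grid $\Gamma$ having the dual vector $w=(x,z)$ with $\theta(w)=\theta$.
\end{enumerate}
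\end{lem}

\begin{proof}
Let $\Phi(\tau)=\inf_{T\ge1}\big(P_x(T)+\sum_j(T/\tau)^{\be_j}\big)$. This function is continuous, since $\Phi(\tau')\le\Phi(\tau)\le(\tau'/\tau)\Phi(\tau')$ for $\tau\le\tau'$. Also $\Phi(1)\ge1$ and $\Phi(C_1T_*)\le\theta_0$. So $\Phi(\tau)=(1+\eta)\theta$ for some $\tau\in[1,C_1T_*]$, which gives (1).

Choose $T'$ at which the expression under the infimum is at most $(1+2\eta)\theta<1$. Then $T'\le\tau$ and $c_0\le P_x(T')<1$. For $z\in B_\tau$,
\[
\sum_i(c\psi(T'))^{\al_i}|x_i|+\sum_jT'^{\be_j}|z_j|\le(1+\eta)(1+2\eta)\theta-(1-c^{\al_m})c_0<\theta
\]
if $\eta$ is small in terms of $c$ and $c_0$. The left side stays below $\theta$ when $c$ is increased slightly, so Lemma \ref{transfer}(1) gives (2).
\end{proof}

\subsection{The case where \eqref{KW} converges}
Here $T\psi(T)\to\infty$, hence $2^{-k}T_k\to\infty$. Also $\sum2^k/T_k<\infty$. Let $f$ be normalized, with $\Sigma_f(\psi)=\sum2^k\gamma_k=\infty$, and let $V$ be a nonempty open set. For $N\ge N_0$, put
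\[
Z_N=\{A:\Delta_A(T)<\psi(T)\text{ for all }T\in[N_0,N]\},\qquad Z=\bigcap_NZ_N .
\]
Each $Z_N$ is open. Indeed, $[N_0,N]$ splits into finitely many intervals, independent of $A$ and closed on the right, on which $\Delta_A$ is constant, and it suffices to test their right endpoints. By Corollary \ref{weighted}, almost every $A$ lies in $\hD^b(\psi)$. So we can fix $N_0$ with $|Z\cap V|>0$.

For $l\ge2$ and $c=1-1/l$, consider the open set
\[
O_l'=\{A:\Delta_A(T)>c\psi(T)\text{ for some }T>l\}.
\]
Then $Z\cap\bigcap_lO'_l\subset\hE^b(\psi)$. By Proposition \ref{BC}(2), it remains to construct an $f$-system that is carried by $O'_l$ and satisfies \eqref{avoid}. Constants may now depend on $l$.

\medskip\noindent\textbf{Choice of scales.}
Take $\theta_0=\frac12\|b\|_\Z$ and $C_1$ as in Lemma \ref{tune}, and fix an integer $J$ with $2^J\ge4C_1$. Call $k$ \emph{regular} if $T_{k+J}>2C_1T_k$. If $k$ is not regular, then $2^{k+J}\gamma_{k+J}\ge2\cdot2^k\gamma_k$. Since $2^{-k}T_k\to\infty$, each progression $k,k+J,k+2J,\dots$ contains a regular index. Summing geometric series, we see that $\sum2^k\gamma_k$ diverges over the regular $k$. It also diverges over the regular $k$ in some residue class modulo a fixed integer greater than $2/\al_1$. We use only large indices $k$ of this kind.

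\medskip\noindent\textbf{The system.}
Put $\kappa=\theta_0/(8m)$ and $X_i=2\lfloor\kappa2^{\al_ik}\rfloor$. The blocks $\prod_i(X_i,2X_i]$ for our indices $k$ are disjoint, and each contains $\gg2^k$ good vectors. For such a vector $x$, take $T_*=2T_k$. Then $\psi(T_*)\le2^{-k}$ and $\psi(C_1T_*)>2^{-k-J}$, so
\[
P_x(T_*)\le\theta_0/2,\qquad P_x(C_1T_*)\ge\kappa2^{-J}.
\]
Lemma \ref{tune}, with $\theta=\|b\cdot x\|_\Z$, provides $T'\le\tau\ll T_k$. Since $P_x(T')<1$, both $T'$ and $\tau$ tend to infinity with $x$. Set
\[
\phi_x=\min\{1,\gamma_k\}\,\one_{B_\tau}/|B_\tau|.
\]
Property (P2) is clear. A cube of side $\rho=\|x\|r$ has $\phi_x$-mass
\[
\ll\gamma_k\prod_j\min\{1,\rho T_k^{\be_j}\}\ll\rho^n\omega(r),
\]
by the definition of $\gamma_k$ and because $\|x\|\asymp2^{\al_1k}$. So (P1) holds. By Lemma \ref{build}, the functions \eqref{Fx} form an $f$-system. By Lemma \ref{tune}(2), it is carried by $O_l'$.

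\medskip\noindent\textbf{Proof of \eqref{avoid}.}
Let $N$ and $x$ be large. Let $A\in Z_N\setminus Z$, and let $y$ contribute to \eqref{Fx}. Then $z=y-A^\top x\in B_\tau$, and $w=(x,z)$ is primitive. For some $T>N$ we have $\Delta_A(T)\ge\psi(T)$. By Lemmas \ref{tune}(1) and \ref{transfer}(3), there is a dual vector
\[
w'=(x',z')\notin\Z w,\qquad z'=y'-A^\top x',\qquad L_T(w')\le K:=K(\eta).
\]
As $N$ is large, $\|z'\|<\frac12$, and so $x'\ne0$.

We claim that $(x,y_j)$ and $(x',y_j')$ are independent for every $j$. Otherwise $(x',y'_j)=u(x,y_j)$ for some $j$ and some $u\in\Z$, and then
\[
|u|\big(P_x(T)+T^{\be_j}z_j\big)\le K .
\]
Since $L_T(w)\ge\theta_0$ and $z\in B_\tau$, either $P_x(T)\ge\theta_0/2$ or $T\gg\tau$. In both cases $|u|\ll1$. For large $x$, the integer vector $y'-uy=z'-uz$ then has norm less than $1$. So $w'=uw$, a contradiction.

Let $T(x')=\inf\{T\ge1:\psi(T)\|x'\|_\al\le K^{1/\al_m}\}$. We have $T\ge\max\{N,T(x')\}$. So $z'$ lies in a centred box that depends only on $x'$ and $N$ and has volume $\ll1/\max\{N,T(x')\}$. By (P2) and Lemma \ref{overlap},
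\[
\frac1{a_x}\int_{Z_N\setminus Z}F_x\ll\sum_{x'\ne0}\frac1{\max\{N,T(x')\}} .
\]
Since $\sum_{x'}1/T(x')\ll1+\sum_k2^k/T_k<\infty$, the right side tends to $0$ as $N\to\infty$. This proves \eqref{avoid}, and with it Theorem \ref{exact} whenever \eqref{KW} converges.\qed

\subsection{Homogeneous dynamics}
It remains to treat the case where $T\psi(T)\to\infty$ and \eqref{KW} diverges. We shall show that $\hE^b(\psi)$ has dimension $D$ in every nonempty open set. The set $\hD^b(\psi)$ is now null, so Proposition \ref{BC} does not apply. Instead we build orbits that stay in a compact set, in the spirit of \cite{KM}, except for rare excursions of prescribed depth.

Let
\[
g_t=\operatorname{diag}(e^{\al_1t},\dots,e^{\al_mt},e^{-\be_1t},\dots,e^{-\be_nt}),\qquad u_\Theta(v,q)=(v+\Theta q,q).
\]
Then $\Delta_{g_t\Gamma}(T)=e^t\Delta_\Gamma(e^tT)$. The map $u_\Theta$ sends a dual vector $(x,z)$ to $(x,z-\Theta^\top x)$ and preserves $\theta$. For $\eps_0\in(0,1)$, let $\cK$ be the compact set of unimodular grids $\Gamma=\Lambda+\xi$ for which all points of $\Gamma$ and of $\Lambda\setminus\{0\}$ have norm at least $\eps_0$.

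\begin{lem}\label{return}
If $\eps_0$ is small enough, then for every compact set $\cK'$ of unimodular grids not containing $0$ there is $C\ge1$ with the following property. If $\Gamma\in\cK'$, if $I\subset[-1,1]^D$ is a cube of side $\rho\le1$, and if $t\ge C\log(2/\rho)$, then $g_tu_\Theta\Gamma\in\cK$ for at least half of the $\Theta\in I$.
\end{lem}

\begin{proof}
Choose $R_0=R_0(\cK')\ge1$ such that $\Lambda$ has a fundamental domain that contains $0$ and has diameter at most $R_0$. Let $\Theta_0$ be the centre of $I$. Let $(v,q)$ be a point of $\Gamma$ or of $\Lambda\setminus\{0\}$ with $\|g_tu_\Theta(v,q)\|<\eps_0$ for some $\Theta\in I$. When $C$ is large, this forces
\[
\|q\|\gg_{\cK'}1,\qquad|q_j|<\eps_0e^{\be_jt},\qquad\|v+\Theta_0q\|\le n\rho\|q\|+1 .
\]
For each such point, the proportion of offending $\Theta\in I$ is at most
\[
(2\eps_0)^me^{-t}(\rho\|q\|)^{-m}.
\]
The points with $\|q\|\le2R_0/\rho$ contribute $O_{\cK'}(e^{-t}\rho^{-d-m})$ in total, which is less than $\frac14$ for large $C$.

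For the other points, compare the sum with an integral over translates of the fundamental domain. On these translates $\|q\|$ changes by a bounded factor, $\|v+\Theta_0q\|\ll\rho\|q\|$, and $|q_j|<2\eps_0e^{\be_jt}$. Their contribution is therefore $O(\eps_0^d)$, with a constant depending only on $m$ and $n$. This is less than $\frac14$ for small $\eps_0$.
\end{proof}

Fix such an $\eps_0$. By compactness there is $R\ge1$ such that
\begin{equation}\label{R}
\Delta_{u_\Theta\Gamma}(R)\le R\qquad(\Gamma\in\cK,\ \|\Theta\|\le2).
\end{equation}

\begin{lem}\label{excursion}
There are $\kappa\in(0,1)$ and $C_2\ge2$ such that for each $c\in(0,1)$ there are $c'\in(0,1)$ and $H_0$ with the following property. Let $\Gamma\in\cK$, $H\ge H_0$ and $T_*\ge1$. Let $\psi$ be a non-increasing function on $[1,\infty)$ with
\[
T\psi(T)\ge H\ \ (T\ge1),\qquad\psi(T_*)=\kappa,\qquad T\psi(T)\ge\kappa T_*/2\ \ (T\ge T_*).
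\]
Put $t_*=C_2\log T_*$. Then the set of $\Theta\in[-1,1]^D$ with the following three properties has measure at least $T_*^{-2}$:
\begin{enumerate}
\item $g_{t_*}u_\Theta\Gamma\in\cK$;
\item $\Delta_{u_\Theta\Gamma}(T)\le c'\psi(T)$ for all $T\in[\sqrt H,Re^{t_*}]$;
\item $\Delta_{u_\Theta\Gamma}(T)>c\psi(T)$ for some $T\in[1,e^{t_*}]$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: a dual vector.} Since $\Gamma\in\cK$, the lattice $\Lambda^*$ has a bounded basis, and one of its members $w_1$ has $\theta(w_1)\gg1$. Take $w_2\in\Lambda^*$ within bounded distance of $(M,0,\dots,0)$, where $M$ is a large constant. One of $w_2$ and $w_2+w_1$ has $\theta\gg1$. Dividing it by a bounded integer, we get a primitive vector $w=(x,z_0)$ with
\[
\|x\|\asymp1,\qquad\|z_0\|\le\|x\|/4,\qquad\theta(w)\ge\theta_0 .
\]
Here $\theta_0>0$ and the implied constants depend only on $\cK$.

Choose $\kappa$ so small that $P_x(T_*)\le\theta_0/2$. Since $\psi(C_1T_*)\ge\kappa/(2C_1)$, we have $P_x(C_1T_*)\gg1$. Lemma \ref{tune} gives $\eta$ and $T'\le\tau\le C_1T_*$. From $P_x(T')<1$ we get $\psi(T')\ll1$, so $\tau\ge T'\gg H$. From now on implied constants may depend on $c$, and $H_0$ is taken large.

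Choose $i_0$ with $|x_{i_0}|=\|x\|$. Let $\cS$ be the set of $\Theta$ whose entries outside row $i_0$ have absolute value at most $1/(4m)$ and for which
\[
z(\Theta):=z_0-\Theta^\top x\in B_\tau .
\]
Then $\cS\subset[-1,1]^D$ and $|\cS|\asymp1/\tau$. Property (3) holds throughout $\cS$, by Lemma \ref{tune}(2). Give $\cS$ its uniform probability measure. The coordinates of $z(\Theta)$ and the entries outside row $i_0$ are then independent uniform variables.

\textbf{Step 2: the other dual vectors.} For $w'=(x',z_0')\in\Lambda^*\setminus\Z w$, put $z'(\Theta)=z_0'-\Theta^\top x'$. Let $S\ge1$, and let $Y$ exceed a large constant. Let $\mathsf p(S,Y)$ be the probability that some such $w'$ satisfies $\|x'\|_\al\le S$ and $\|z'(\Theta)\|_\be\le1/Y$. We claim that
\begin{equation}\label{pSY}
\mathsf p(S,Y)\ll\frac SY\,\tau^{1-n\be_n},\qquad\text{and}\qquad\mathsf p(S,Y)\ll\frac SY\quad\text{if }S\le\tau^{\be_n/2}.
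\end{equation}

Write $w'=\lambda w+(x'',z'')$ with $x''_{i_0}=0$. Since $w$ is primitive and bounded and $\Gamma\in\cK$, we have $\|(x'',z'')\|\gg1$. Moreover,
\[
z'(\Theta)=z''-\Theta^\top x''+\lambda z(\Theta).
\]
Put $\ell_j=\|x''\|+|\lambda|\tau^{-\be_j}$. The coordinates $z'_j(\Theta)$ are independent, and $|z_j'(\Theta)-z_j''|\ll\ell_j$. If $\ell_j>0$, then $z'_j(\Theta)$ has density $\ll1/\ell_j$.

Call $w'$ \emph{relevant} if $\|x'\|_\al\le S$ and $\|z'(\Theta)\|_\be\le1/Y$ for some $\Theta\in\cS$. A relevant vector has $|z_j''|\ll\ell_j+Y^{-\be_j}$ for all $j$, and hence $\max_j\ell_j\gg1$. So there are two cases:
\begin{itemize}
\item $\|x''\|\gg1$, and then $\ell_j\gg1$ for all $j$;
\item $|\lambda|\gg\tau^{\be_n}$, and then $\ell_j\gg\tau^{\be_n-\be_j}$ for all $j$.
\end{itemize}
The second case cannot occur when $S\le\tau^{\be_n/2}$, because $|\lambda|\ll S$.

Now confine $x'$ to a unit cube. There each $1+\ell_j$ varies by a bounded factor. For relevant $w'$, the vector $z_0'=z''+\lambda z_0$ lies in a fixed box with sides $O(1+\ell_j)$. So there are $O(\prod_j(1+\ell_j))$ relevant vectors, and each accounts for probability $O(Y^{-1}\prod_j\ell_j^{-1})$. The product $\prod_j(1+1/\ell_j)$ is $O(1)$ in the first case and $O(\tau^{1-n\be_n})$ in the second. Summing over $O(S)$ unit cubes proves \eqref{pSY}.

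\textbf{Step 3: properties (1) and (2).} Suppose that $L_T(x',z'(\Theta))\le K(\eta)$. Then $\|x'\|_\al\ll1/\psi(T)$ and $\|z'(\Theta)\|_\be\ll1/T$. The whole range $\sqrt H\le T\le T_*$ is covered by \eqref{pSY} with $S\asymp1$ and $Y\asymp\sqrt H$. The range $2^iT_*\le T\le2^{i+1}T_*$ is covered with $S\asymp2^i$ and $Y\asymp2^iT_*$.

Recall that $\tau\ll T_*$, $n\be_n\le1$ and $T_*\ge H$. The probability that such a $w'$ exists for some $T\in[\sqrt H,Re^{t_*}]$ is thus
\[
\ll H^{-1/2}+T_*^{-n\be_n}\log T_*,
\]
which is less than $\frac18$ for large $H_0$. For all other $\Theta\in\cS$, Lemmas \ref{tune}(1) and \ref{transfer}(3) give (2) with $c'=1-\eta/4$.

Finally, $\cS$ is a uniformly bi-Lipschitz affine image of a box with all sides $\gg1/T_*$. So disjoint cubes of side $T_*^{-2}$ fill at least half of it. Take $C_2=3C$, where $C$ comes from Lemma \ref{return} with $\cK'=\cK$. Then (1) holds on at least a quarter of $\cS$. All three properties hold on a set of measure at least $|\cS|/8\ge T_*^{-2}$.
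\end{proof}

\subsection{The case where \eqref{KW} diverges}
Fix a nonempty open set $V$, a large number $\ell$, and a sequence $c_l\uparrow1$. Put $H(t)=\inf_{T\ge e^t}T\psi(T)$, which tends to infinity. Apply Lemma \ref{return} to the single grid $\Gamma_{0,b}$ and a small cube in $V$. It gives $A_0$ in that cube and an arbitrarily large $t_0$ with $g_{t_0}\Gamma_{A_0,b}\in\cK$. We require $\sqrt{H(t_0)}>Re^{2\ell}$.

\medskip\noindent\textbf{Choice of times.}
The divergence of \eqref{KW} gives
\[
\liminf_{T\to\infty}\frac{\log(T\psi(T))}{\log T}=0 .
\]
Take a sequence realizing this lower limit. Replace each of its terms by a point to its right at which $T\psi(T)$ is within a factor $2$ of its infimum over that half-line. (A similar choice of scales appears in \cite[Lemma 2.1]{HLW}.) We obtain $T^{(l)}\to\infty$ such that
\[
\log\big(T^{(l)}\psi(T^{(l)})\big)=o(\log T^{(l)}),\qquad T\psi(T)\ge\tfrac12T^{(l)}\psi(T^{(l)})\quad(T\ge T^{(l)}).
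\]
Define $t^{(l)}$ by $e^{t^{(l)}}\psi(T^{(l)})=\kappa$. Put $T_*^{(l)}=e^{-t^{(l)}}T^{(l)}$ and $t_*^{(l)}=C_2\log T_*^{(l)}$, so that $t_*^{(l)}=o(t^{(l)})$.

Pass to a sparse subsequence. We may then assume that $\sum_{l'\le l}t_*^{(l')}=o(t^{(l)})$, and that $H(t^{(l)})$ is as large as we wish in terms of $c_l$. In particular, Lemma \ref{excursion} applies to the function $T\mapsto e^{t^{(l)}}\psi(e^{t^{(l)}}T)$ with $c=c_l$, $H=H(t^{(l)})$ and $T_*=T_*^{(l)}$.

Choose $t_0<t_1<\cdots$ so that the intervals $[t_k,t_{k+1}]$ consist of all the \emph{excursions} $[t^{(l)},t^{(l)}+t_*^{(l)}]$, together with \emph{ordinary} intervals of length between $\ell$ and $2\ell$. All these intervals have length at least $\ell$, and $t_{k+1}/t_k\to1$.

\medskip\noindent\textbf{A random matrix.}
Suppose that $A_k$ has been chosen with $\Gamma_k=g_{t_k}\Gamma_{A_k,b}\in\cK$. Choose $\Theta$ uniformly from the following set:
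\begin{itemize}
\item on an ordinary interval, $\{\Theta\in[0,1]^D:g_{t_{k+1}-t_k}u_\Theta\Gamma_k\in\cK\}$, which has measure at least $\frac12$ by Lemma \ref{return};
\item on an excursion, the set given by Lemma \ref{excursion}, which has measure at least $e^{-(t_{k+1}-t_k)}$.
\end{itemize}
These conditions are Borel in $(A_k,\Theta)$. Put
\[
(A_{k+1})_{ij}=(A_k)_{ij}+e^{-(\al_i+\be_j)t_k}\Theta_{ij}.
\]
Then $g_{t_k}\Gamma_{A_{k+1},b}=u_\Theta\Gamma_k$, so $\Gamma_{k+1}\in\cK$. For large $\ell$, the limit $A=\lim A_k$ satisfies
\begin{equation}\label{tail}
|(A-A_k)_{ij}|\le2e^{-(\al_i+\be_j)t_k}.
\end{equation}
In particular $A\in V$ if $t_0$ is large.

\medskip\noindent\textbf{The limit lies in $\hE^b(\psi)$.}
By \eqref{R} and \eqref{tail}, $\Delta_A(Re^{t_k})\le Re^{-t_k}$. So for $Re^{t_k}\le T\le\sqrt{H(t_k)}\,e^{t_k}$ we have
\[
\Delta_A(T)\le R\sqrt{H(t_k)}/T<\psi(T).
\]
This covers all large $T$, apart from the ranges $[\sqrt{H(t_k)}\,e^{t_k},Re^{t_{k+1}}]$ that belong to excursions.

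Let $[t_k,t_{k+1}]$ be the $l$th excursion. If $e^{t_k}\le T\le Re^{t_{k+1}}$ and $\|q\|_\be<T$, then \eqref{tail} gives
\[
|((A-A_{k+1})q)_i|\le2nRe^{-\al_it_{k+1}}\ll H(t_k)^{-\al_m}\psi(T)^{\al_i}.
\]
Since $H(t_k)$ is large in terms of $c_l$, properties (2) and (3) of Lemma \ref{excursion} pass from $A_{k+1}$ to $A$ with a small loss. Namely, $\Delta_A(T)<\psi(T)$ on the remaining range, and $\Delta_A(T)>c_l^2\psi(T)$ for some $T\ge e^{t_k}$. Hence $A\in\hE^b(\psi)$.

\medskip\noindent\textbf{Dimension.}
The law of $A_1$ has bounded density. The law of $A_{k+1}$ is bounded by a multiple of the law of $A_k$ convolved with a probability measure. The multiple is $2$ on an ordinary interval and $2^De^{t_{k+1}-t_k}$ on an excursion. So the density of $A_k$ is $\ll\exp(t_k/\ell+o(t_k))$.

Given a small $r$, let $k$ be least with $e^{-(\al_m+\be_n)t_k}\le r$. Then $t_k\ll\log(1/r)$, with a constant independent of $\ell$. By \eqref{tail}, the probability that $A$ lies in a given cube of side $r$ is at most the probability that $A_k$ lies in the concentric cube of side $5r$. This is $\ll r^{D-O(1/\ell)}$. The mass distribution principle gives
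\[
\dim_H\big(\hE^b(\psi)\cap V\big)\ge D-O(1/\ell).
\]
Since $\ell$ is arbitrary, $\cH^s(\hE^b(\psi)\cap V)=\infty$ for every $s<D$. This completes the proof of Theorem \ref{exact}.\qed

\section{Concluding remarks and open questions}

\subsection{The hypotheses of Theorem \ref{exact}}\label{sharp}
If \eqref{KW} diverges, then $\hD^b(\psi)$ is Lebesgue null, and the conclusion of the theorem fails for $f(r)=r^{mn}$. So the hypothesis in case (1) is necessary, and so is the bound $s<mn$ in case (2).

The condition $T\psi(T)\to\infty$ cannot be omitted either. Take $m=n=1$, $b=\frac12$ and $\psi(T)=1/(8T)$. If $A\in\hD^b(\psi)$, then for every large $T$ some $0<|q|<2T$ satisfies $\|qA\|_\Z<1/(4T)$. For irrational $A$ this fails whenever $2T$ is the denominator of a convergent. For rational $A$, the function $\Delta_A$ is eventually constant. Hence $\hE^b(\psi)=\emptyset$, although $\hD^b(\psi)^c$ is conull.

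We have not determined $\cH^f(\hE^b(\psi))$ for general $f$ when \eqref{KW} diverges. Nor do we treat $\psi(T)=C/T$ with a large constant $C$.

\subsection{The form of the series}
For equal weights, Theorem \ref{KK} suggests the test
\[
\sum_q\frac1{q^2\psi(q)}\cdot\frac{f(r_q)}{r_q^{mn}},\qquad r_q=\psi(q)^{1/m}q^{-1/n}.
\]
This test is wrong for general $f$. Take $f(r)=r^{mn-n}/\log(e/r)$ and $\psi(T)=(\log eT)^{-a}$. The series above diverges for every $a>0$. On the other hand, $\Sigma_f(\psi)\asymp\sum_k2^{k(1+n/m-1/a)}$. So $\hD^b(\psi)^c$ is $\cH^f$-null when $a<m/(m+n)$.

\subsection{All weights at once}
Theorem \ref{singly} also applies to families with several parameters. For example, take $\eps_i=\psi(T)^{\al_i}$ together with all $Q_j\ge1$ such that $Q_1\cdots Q_n=T$. This asks for approximation that is uniform in the weights $\be$ as well as in $T$. For $f(r)=r^{mn}$ we have $\gamma_f(X,U)=|U|$, and
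\[
\big|\{z\in(-1,1)^n:|z_1\cdots z_n|<1/T\}\big|\asymp(1+\log T)^{n-1}/T .
\]
Summing as in Section 4.4, we find that for each $b\notin\Z^m$ almost all or almost no matrices have this property, according as
\[
\sum_q\frac{(\log q)^{n-1}}{q^2\psi(q)}
\]
converges or diverges.

\subsection{Other questions}
The problem in which $A$ is fixed and $b$ varies, raised in \cite[\S5.1]{KK}, is studied by Kim and Neckrasov \cite{KN}. Our results do not give the dimension of $\hD^b(T^{-a})$ for $a>1$. That dimension would be needed for the level sets of the uniform exponent asked about in \cite[\S5.4]{KK}.

\end{document}
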